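# Resummation of non-factorizable logarithms in heavy-to-light form factors

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the soft-overlap contribution to $B_c\to\eta_c$ form factors at large recoil, for non-relativistic bound states with quark masses $M\gg m\gg\Lambda_{\rm QCD}$. Its logarithms have so far been summed in the double-logarithmic approximation, which uses a fixed coupling and requires $\alpha_s\ln(M/m)\ll1$. We perform the resummation for $\alpha_s\ln(M/m)\sim1$ with a running coupling. In this regime the form factor factorizes into four numbers that describe the endpoints of one-loop evolved distribution amplitudes. Relative to the overall Sudakov factor it is of order $\alpha_s^0$, apart from a term proportional to $\ln\alpha_s/N_c^2$. We calculate this term for any $N_c$, and the complete leading-order result for large $N_c$.

## Introduction

Heavy-to-light form factors contain a soft-overlap contribution whose convolution integrals diverge at the endpoints. Bell [1] studied it at one loop for non-relativistic bound states, where it can be calculated. He identified a class of non-factorizable logarithms that standard renormalization-group (RG) methods do not sum. This left open what the form factor is when $\alpha_sL\sim1$, where $L\sim\ln(M/m)$.

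Bell, Böer, Feldmann, Horstmann and Shtabovenko have since summed the terms $\alpha_s^nL^{2n}$ [2] and confirmed them through three loops [3]. An operator formulation and an integral representation of this series were given in [4], and the form factors have been computed at two loops [5]. None of these results reaches $\alpha_sL\sim1$. There the towers of subleading logarithms are no longer suppressed.

We obtain the leading term in this regime. The mechanism is that Sudakov damping confines the endpoint-divergent part of the amplitude to a narrow range of virtualities below the hard-collinear scale. Within this range the double-logarithmic approximation suffices. Everything below it enters through the ordinary evolution of distribution amplitudes.

The idea that Sudakov effects control the endpoint region is due to Akhoury, Sterman and Yao [6] and underlies $k_\perp$-factorization [7]. Endpoint derivatives of distribution amplitudes also occur in the zero-bin approach [8]. The low-energy matrix element with an unknown energy dependence found in [9], and its Sudakov suppression [10], correspond to a region that we find to be negligible in our limit.

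The paper is organized as follows. Section 1 collects our input and states our assumptions. In Section 2 we derive the factorization formula (13), and in Section 3 we evaluate it for non-relativistic bound states. The twist-three evolution of the light meson is worked out in the appendix.

## 1. Preliminaries

### 1.1 Non-relativistic approximation

We denote the masses of the active quark and of the spectator by $m_1$ and $m_2$. Both are of order $m$, and the pole mass of the spectator is $m$. We write $m_\eta=m_1+m_2$, $u_0=m_1/m_\eta$ and $\bar u=1-u$. Flavour-singlet diagrams are omitted.

At $\mu=m$ the two-particle light-cone distribution amplitudes (LCDAs) are, at leading order,
$$\phi_B^\pm=\delta(\omega-m),\qquad \phi=\phi_p=\delta(u-u_0),$$
with $\mu_\eta=m_\eta$ and $\tilde\mu_\eta=0$. Our conventions are those of [3,11].

For recoil energy $E\sim M$ we set $\mu_{hc}^2=2Em$, $L=\ln(2E/m)$ and
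$$
a=\frac{\alpha_sC_F}{2\pi},\qquad g(\mu)=\frac{2C_F}{\beta_0}\ln\frac{\alpha_s(m)}{\alpha_s(\mu)},\qquad \kappa=1-\frac{C_A}{2C_F}=-\frac1{N_c^2-1}. \tag{1}
$$
Thus $dg=a\,d\ln\mu^2$. **We study the limit $\alpha_s\to0$ at fixed $0<g(\mu_{hc})<1$.** The upper bound makes the inverse moments converge at large $\omega$.

The soft-overlap form factor is $F=H(E,\mu)\,\xi(\mu)$. The hard coefficient satisfies $H(E,2E)=1+\mathcal O(\alpha_s)$ and
$$
\frac{d\ln H}{d\ln\mu}=-\Gamma_{\rm cusp}\ln\frac{\mu}{2E}-\frac{5\alpha_sC_F}{4\pi}. \tag{2}
$$

### 1.2 Factorization formula at tree level

We cut off the spectator momenta at $\omega>me^{-x}$ and $\bar u>e^{-y}$. With $\lambda_B^{-1}=\int d\omega\,\phi_B^+/\omega$ and $Q_1=\int du\,\phi/\bar u$, we define
$$
\begin{aligned}
N(x)&=\int d\omega\,\frac{\phi_B^+}{\omega^2},&
\tilde N(x)&=\int d\omega\,\frac{\phi_B^-}{\omega}+\frac1{\lambda_B}+N_3,\\
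Q(y)&=\int du\,\frac{1+\bar u}{\bar u^2}\,\phi,&
\tilde Q(y)&=\int du\,\frac{3\mu_\eta\phi_p+\tilde\mu_\eta\phi_\sigma'/6}{\bar u}+\big[(2-\kappa)m_2-m_1\big]Q_1+Q_3 .
\end{aligned} \tag{3}
$$
The three-particle moments are
$$
N_3=-2\kappa\int d\omega\,d\xi\,\frac{\phi_{3B}(\omega,\xi)}{\omega\xi(\omega+\xi)},\qquad
Q_3=2\kappa\frac{f_{3\eta}}{f_\eta}\int\mathcal D\alpha\,\frac{\phi_3}{\alpha_2\alpha_3(\alpha_2+\alpha_3)} .
$$

It is convenient to combine twist two and twist three with a symbol $\epsilon$ that obeys $\epsilon^2=0$. We put
$$
\mathcal N=N+\epsilon\tilde N,\qquad \mathcal Q=Q+\epsilon\tilde Q,\qquad \nu=1+\kappa m_2\,\epsilon ,
$$
and write $[\epsilon]X$ for the coefficient of $\epsilon$ in $X$. The tree-level formula, Eq. (3.27) of [3], then reads
$$
\xi=\frac{aK}{2}\Big\{[\epsilon]\,(1-2m_2\epsilon)\,\mathcal N\mathcal Q-Q_1R\Big\},\qquad K=\frac{\pi^2\hat f_Bf_\eta M}{N_cE^2}, \tag{4}
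$$
where $R=2/\lambda_B+N_3-\kappa m_2N$.

In the double-logarithmic approximation, denoted by $\simeq$, the equations of motion give [3,4]
$$
N_3\simeq\kappa\Big(m_2N-\frac1{\lambda_B}\Big),\qquad
Q_3\simeq\kappa\int du\Big(\frac{m_2\phi}{\bar u^2}-\frac{\mu_\eta\phi_p+\tilde\mu_\eta\phi_\sigma'/6}{\bar u}\Big). \tag{5}
$$
In particular, $R$ contains no double logarithms.

### 1.3 Double logarithms

All $B$-meson LCDAs share the factor $e^{-V_B}$, where $V_B(\mu)=\int_m^\mu d\ln\mu'\,\Gamma_{\rm cusp}\ln(\mu'/m)$. We take this factor out in the evolution equations. For small $\omega=me^{-x}$ they are (Eqs. (14) and (A3) of [4])
$$
\partial_g\frac{\phi_B^+}{\omega}\simeq-x\frac{\phi_B^+}{\omega}+N,\qquad \partial_g\phi_B^-\simeq-x\,\phi_B^-+\tilde N .
$$
By (5), $\partial_x\tilde N\simeq\phi_B^-+\kappa m_2\phi_B^+/\omega$. The two equations therefore combine into
$$
\partial_g\partial_x\mathcal N\simeq-x\,\partial_x\mathcal N+\nu\,\mathcal N . \tag{6}
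$$

The double logarithms of the form factor come from ladders of ordered soft spectator quarks [2]. In our notation each rung has weight $a\nu$, and the ladder is
$$
G_\nu(a\ell^2)=\sum_{n\ge0}(a\nu)^n\int\prod_{i=1}^ndx_i\,dy_i\;\exp\Big[-a\sum_i(x_i-x_{i-1})\,y_i\Big]. \tag{7}
$$
The integration region is $0=x_0<x_1<\dots<x_n$, $y_1>\dots>y_n>0$ and $x_i+y_i<\ell$.

The points $(x_i,y_i)$ are the outer corners of a staircase, and the exponent is $-a$ times the area beneath it. The inner corners represent the exchanged gluons. A gluon at $(x,y)$ has virtuality $\mu_{hc}^2e^{-x-y}$.

Let $G=G_1$ and $\dot G=\partial_\nu G_\nu|_{\nu=1}$. We replace $\mathcal N$ by $\mathcal NG_\nu$ in (4), insert the non-relativistic LCDAs and restore the global Sudakov factor. With $z=aL^2$ this gives
$$
F\simeq\frac{aK}{2m_\eta}e^{-z/2}B(z),\qquad
B=\frac{(2+3\bar u_0-\kappa\bar u_0)\,G+\kappa(1+\bar u_0)\,\dot G}{\bar u_0^3}-\frac{2-\kappa}{\bar u_0^2}. \tag{8}
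$$
This is the result of [2]. The functions of [4] are $g^+=G$ and $g^-=(2-\kappa)G+\kappa\dot G-1+\kappa$.

The large-$z$ limits found in [2,4] are $G\approx z-1$ and $\dot G\approx(z-1)(\ln z+\gamma_E-1)$. Since $\nu-1$ is nilpotent, we can summarize them as
$$
G_\nu(z)=\frac{z^\nu}{\Gamma(1+\nu)}\big[1+\mathcal O(1/z)\big]. \tag{9}
$$
Here and below, error terms are understood up to powers of logarithms.

### 1.4 Assumptions

Our derivation rests on three premises.

1. The amplitude separates into hard, hard-collinear, soft and collinear modes, with the tree-level matching (4).
2. Its double logarithms are given by the ladder (7), whose rungs do not depend on the external partons. This rule was obtained diagrammatically in [2] and from operator evolution in [3,4]. It has been checked through three loops, but there is no formal all-order proof.
3. The usual logarithmic counting applies. Over an interval $\Delta$ in $\ln\mu^2$, subleading logarithms change Sudakov exponents and rung weights by a relative amount $\mathcal O(\alpha_s\Delta)$.

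## 2. Resummation

### Step 1: Endpoint behaviour of the distribution amplitudes

The ladder is symmetric under $x\leftrightarrow y$, and its weight $\nu^n$ commutes with all other factors in (4). A rung can thus be assigned to either meson. The moments of the light meson must therefore obey the mirror image of (6),
$$
\partial_g\partial_y\mathcal Q\simeq-y\,\partial_y\mathcal Q+\nu\,\mathcal Q . \tag{10}
$$

This equation can be verified independently. Its twist-two component is the endpoint limit of the Brodsky–Lepage equation. Its twist-three component is derived in the appendix for large $N_c$.

For finite $N_c$ we can test it on the one-loop endpoint values of [11]:
$$
\frac{\phi}{\bar u}=g\,\frac{1+\bar u_0}{\bar u_0^2},\qquad \mu_\eta\phi_p=gm_\eta\frac{1+\bar u_0}{\bar u_0},\qquad \frac{\tilde\mu_\eta\phi'_\sigma}6=-\frac{gm_\eta}{\bar u_0}.
$$
With (3) and (5) they give $\partial_y\tilde Q=gm_\eta(2+3\bar u_0+\kappa)/\bar u_0$. This equals $g(\tilde Q+\kappa m_2Q)$ evaluated at tree level, as (10) requires.

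We now consider the full one-loop evolution at finite $g$. The terms omitted in (6) are finite moments or terms of the size of $\partial_x\mathcal N$. We call their sum $\rho$ and integrate in $g$:
$$
\partial_x\mathcal N(g)=e^{-gx}\,\partial_x\mathcal N(0)+\int_0^gdg'\,e^{-x(g-g')}\,(\nu\mathcal N+\rho)(g') .
$$
For $gx\gg1$ the integral is localized at $g-g'\sim1/x$. It follows that $x\,\partial_x\mathcal N-\nu\mathcal N$ grows at most logarithmically, so that $\partial_x(x^{-\nu}\mathcal N)=\mathcal O(x^{-2})$ is integrable. The same argument applies to $\mathcal Q$, and hence
$$
\mathcal N=x^\nu\big[c_B+\epsilon d_B+\mathcal O(1/x)\big],\qquad
\mathcal Q=y^\nu\big[c_\eta+\epsilon d_\eta+\mathcal O(1/y)\big]. \tag{11}
$$

The shape near the endpoint is universal. The whole evolution history is contained in four scale-dependent numbers. Two of them are the twist-two slopes,
$$
c_B=\lim_{\omega\to0}\frac{\phi_B^+}{\omega},\qquad c_\eta=\lim_{\bar u\to0}\frac{\phi}{\bar u}.
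$$
The other two are twist-three constants. For instance, $\phi_B^-\to d_B+\kappa m_2c_B\ln\ln(m/\omega)$. In the final formulas the factor $e^{-V_B}$ is included in $c_B$ and $d_B$.

### Step 2: Separation of scales

We introduce an auxiliary scale $\mu_1^2=\mu_{hc}^2e^{-\Delta}$. With $a=a(\mu_{hc})$, we require
$$
z_1\equiv a\Delta^2\gg1,\qquad a^2\Delta^3\ll1 .
$$
The choice $\Delta=a^{-3/5}$ satisfies both conditions.

Suppose the hardest gluon of a ladder has $x+y=h$. All inner corners then lie on or beyond this line, so the area beneath the staircase contains a triangle of area $h^2/2$. This gives a factor of at most $e^{-ah^2/2}$, since the running of the coupling only strengthens the suppression.

The remaining rungs build up the LCDAs at the scale of that gluon. By (11), their convolution at fixed $h$ grows linearly in $h$, up to logarithms. The region $h>\Delta$ therefore contributes to the braces in (4) at the order
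$$
\int_\Delta^\infty dh\,h\,e^{-ah^2/2}=\frac{e^{-z_1/2}}{a}.
$$
We will find that the region $h<\Delta$ contributes at order $1/a$, so we may drop $h>\Delta$. The dropped region includes the configurations without any hard gluon.

What remains factorizes into LCDAs at $\mu_1$ and a coefficient function. The convolutions end at $x+y=\Delta$ and are finite. Since $a^2\Delta^3\ll1$, the coefficient function is given by its double logarithms.

### Step 3: The hard-collinear ladder

Let the spectator enter this region at $x$ on the heavy side and at $y$ on the light side, and put $\ell=\Delta-x-y$. All further rungs lie in the triangle
$$x'>x,\qquad y'>y,\qquad x'+y'<\Delta,$$
which has side $\ell$. Their sum is $G_\nu(a\ell^2)$.

The rest of the triangle $x'+y'<\Delta$ lies beneath every such staircase and has area $(\Delta^2-\ell^2)/2$. The product $\mathcal N\mathcal Q$ in (4) is thus replaced by
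$$
I=\int d\mathcal N(x)\,d\mathcal Q(y)\;\theta(\ell)\;e^{-a(\Delta^2-\ell^2)/2}\,G_\nu(a\ell^2).
$$

The exponential restricts $h=x+y$ to values of order $1/(a\Delta)$. This is large, so the asymptotic forms (11) apply. At fixed $h$ we have
$$
\int d(x^\nu)\,d(y^\nu)\,\delta(h-x-y)=\frac{\Gamma(1+\nu)^2}{\Gamma(2\nu)}\,h^{2\nu-1}.
$$
We substitute $h=t/(a\Delta)$ and write $\mathcal C=(c_B+\epsilon d_B)(c_\eta+\epsilon d_\eta)$. Then
$$
I=\mathcal C\,\frac{\Gamma(1+\nu)^2}{\Gamma(2\nu)\,(a\Delta)^{2\nu}}\int_0^{z_1}dt\;t^{2\nu-1}\,e^{-t+t^2/(2z_1)}\;G_\nu\big(z_1(1-t/z_1)^2\big).
$$

On the integration range the exponential is bounded by $e^{-t/2}$. We may therefore expand in $1/z_1$ and use (9). The integral becomes $\Gamma(2\nu)\,z_1^\nu/\Gamma(1+\nu)$, and we arrive at
$$
I=\mathcal C\,\Gamma(1+\nu)\,a^{-\nu}
=\frac{\mathcal C}{a}\Big[1+\kappa m_2\epsilon\Big(\ln\frac1a+1-\gamma_E\Big)\Big]. \tag{12}
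$$
The auxiliary parameter $\Delta$ has cancelled. The factor $1/a$ compensates the coupling of the gluon exchange in (4).

### Step 4: Factorization formula

The approximations made so far have the following relative sizes.

| Source | Size |
|---|---|
| Region $h>\Delta$ | $e^{-z_1/2}$ |
| Corrections to (9) and to the $t$-integral | $1/z_1$ |
| Higher-loop endpoint logarithms in the LCDAs and the scheme used at $\mu_1$, both of order $ah^2$ | $1/z_1$ |
| Corrections to (11) and the term $Q_1R$ | $a\Delta$ |
| Evolution of $c_{B,\eta}$ and $d_{B,\eta}$ from $\mu_1$ to $\mu_{hc}$, apart from $e^{-V_B}$ | $a\Delta$ |
| Subleading logarithms in the coefficient function | $a^2\Delta^3$ |
| Matching corrections at $m$ and $M$ | $a$ |

For $\Delta=a^{-3/5}$ all of them are $\mathcal O(a^{1/5})$ or smaller. Inserting (12) into (4), we obtain our main result,
$$
\boxed{\;F=\frac{\pi^2\hat f_Bf_\eta M}{2N_cE^2}\,H\,\Big\{d_Bc_\eta+c_Bd_\eta+m_2\,c_Bc_\eta\Big[\kappa\Big(\ln\frac{2\pi}{\alpha_sC_F}+1-\gamma_E\Big)-2\Big]\Big\}\;} \tag{13}
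$$
All quantities are evaluated at $\mu=\mu_{hc}$. The LCDAs are evolved with their one-loop kernels, and the two-loop cusp anomalous dimension and $\beta$-function are needed in $H$ and $V_B$.

The corrections vanish as a power of $\alpha_s$. The estimate $\alpha_s^{1/5}$ reflects our choice of $\Delta$. We expect the true corrections to be at most of order $\sqrt{\alpha_s}$, but we have not calculated them.

The cusp terms in $H$ and $V_B$ add up to $-a\ln(\mu^2/\mu_{hc}^2)$ per unit of $\ln\mu^2$. Varying $\mu$ around $\mu_{hc}$ therefore changes (13) only by a relative $\mathcal O(\alpha_s)$.

## 3. Form factors with running coupling

We now evaluate (13) for equal quark masses, with $g=g(\mu_{hc})$. The running mass is $m_2(\mu_{hc})=me^{-3g/2}$.

### 3.1 Twist two

The evolution of $\phi_B^+$ is diagonal in a basis of Bessel functions [12]. For our initial condition this gives
$$
\hat f_B\phi_B^+=f_B^{\rm NR}e^{5g/4-V_B}\int_0^\infty ds\,(mse^{2\gamma_E})^{-g}\sqrt{\frac\omega m}\,J_1(2\sqrt{\omega s})\,J_1(2\sqrt{ms}).
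$$
We use $\int_0^\infty dt\,t^{p-1-k/2}J_k(2\sqrt t)=\Gamma(p)/\Gamma(k+1-p)$, continued analytically in $p$, and find
$$
\frac{\hat f_B}{\lambda_B}=\frac{f_B^{\rm NR}}{m}\,e^{5g/4-V_B}\,r(g),\qquad
r(g)=e^{-2\gamma_Eg}\frac{\Gamma(1-g)}{\Gamma(1+g)},\qquad
c_B=\frac{g(1-g)}{m\lambda_B}. \tag{14}
$$

For the light meson the Gegenbauer expansion yields
$$
c_\eta=2\sum_{k\ge0}(2k+3)\,C_k^{3/2}(0)\,e^{-g\gamma_k},\qquad \gamma_k=S_k+S_{k+2}-\tfrac32 , \tag{15}
$$
where $S_k=\sum_{j=1}^k1/j$. Series of this type are understood as Abel sums, because the initial condition is a distribution.

### 3.2 Twist three for large $N_c$

The two-particle part of the evolution of $\phi_B^-$ is (Eqs. (56)–(58) of [11])
$$
\mathcal H_-\phi_B^-+m_2X,\qquad X=\int_\omega^\infty d\omega'\,\frac{\phi_B^+}{\omega'^2}-\frac{\phi_B^+}{\omega}.
$$
The kernel $\mathcal H_-$ has the eigenfunctions $J_0(2\sqrt{\omega s})$ and the same eigenvalues as the kernel for $\phi_B^+$ [12].

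The equation of motion splits $\phi_B^-$ as
$$
\phi_B^-=\phi^{WW}-m_2X+\phi^{(3)},\qquad \phi^{WW}=\int_\omega^\infty \frac{d\omega'}{\omega'}\,\phi_B^+ ,
$$
where $\phi^{(3)}$ is a linear functional of $\phi_{3B}$.

For large $N_c$ and $m_2=0$, the function $\phi^{(3)}$ evolves with $\mathcal H_--1$ [13]. The three-particle term in $\partial_g\phi_B^-$ is therefore $-\phi^{(3)}$. This term is independent of the mass by dimensional analysis. The two mass terms then cancel, and
$$
\partial_g(\phi_B^--\phi^{WW})=(\mathcal H_--1)(\phi_B^--\phi^{WW}).
$$

At $\omega=0$ we have $\phi^{WW}=1/\lambda_B$. The same Bessel integral as above shows that $\delta(\omega-m)$, evolved with $\mathcal H_-$, takes the value $g/\lambda_B$ there. Hence
$$
d_B=\frac{1-(1-g)\,e^{-g}}{\lambda_B}. \tag{16}
$$

The corresponding result for the light meson is derived in the appendix. It reads $d_\eta=4m\sum_{n\ge0}(n+1)\,b_n$, with
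$$
b_n=P_n^{(0,1)}(0)\,e^{-g\Gamma_n}+\frac{(-1)^n}{n+1}\sum_{k<n}\frac{(2k+3)\,C_k^{3/2}(0)}{(k+1)(k+2)}\int_0^gdg'\,e^{-\Gamma_n(g-g')-(\gamma_k+3/2)g'} \tag{17}
$$
and $\Gamma_n=S_n+S_{n+1}-\frac12-2(-1)^n/(n+1)$.

### 3.3 Result

We collect the evolution factors from (2) and (14) in
$$
U=\Big(\frac{\alpha_s(m)}{\alpha_s(2E)}\Big)^{\frac{5C_F}{2\beta_0}}\exp\Big[-\int_m^{2E}\frac{d\mu}\mu\,\Gamma_{\rm cusp}\,\min\Big(\ln\frac\mu m,\ln\frac{2E}\mu\Big)\Big].
$$
For large $N_c$ the resummed form factor is
$$
F=\frac{\pi^2f_B^{\rm NR}f_\eta^{\rm NR}M}{2N_cE^2m}\;U\,r(g)\,\Big\{\big[1-(1-g)e^{-g}\big]c_\eta+g(1-g)\Big[\frac{d_\eta}m-2e^{-3g/2}c_\eta\Big]\Big\}. \tag{18}
$$

For finite $N_c$ the braces receive the term
$$
\kappa\,g(1-g)\,e^{-3g/2}\,c_\eta\,\ln\frac1a .
$$
It involves only twist-two quantities and is exact in $N_c$. The remaining $1/N_c^2$ terms are fixed by (13), but they require the three-particle evolution, for which we have no closed solution.

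The tree-level form factors of [1] are in the ratio
$$F_+:(-F_-):F_T=(1+2s):2s:2s,\qquad s=\frac{M^2}{M^2-q^2}.$$
They violate the large-recoil symmetry relations at order one, because the spectator-scattering term is as large as the soft overlap.

After resummation the spectator-scattering term is still of order $\alpha_s$, and it carries the same Sudakov exponent [10]. The soft overlap (13) is of order $\alpha_s^0$. Wherever the braces in (13) do not vanish, we thus recover $F_+=-F_-=F_T$ up to relative $\mathcal O(\alpha_s)$, with the tensor current renormalized at $\mu\sim M$.

### 3.4 Matching to the double-logarithmic result

For $g\ll1$, Eq. (6) is solved by $\mathcal N=\mathcal N_0\,{}_1F_1(-\nu;1;-gx)$, where $\mathcal N_0$ is the tree-level moment. At large $x$ this gives
$$c_B+\epsilon d_B=\frac{\mathcal N_0\,g^\nu}{\Gamma(1+\nu)},$$
and the same holds for the light meson. Eq. (12) becomes $\mathcal N_0\mathcal Q_0\,z^\nu/\Gamma(1+\nu)$ with $z=g^2/a$.

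We therefore reproduce the large-$z$ limit $B_\infty(z)$ of (8) for all $N_c$ and $u_0$. Here $B_\infty$ is obtained from $B$ by setting $G=z$ and $\dot G=z(\ln z+\gamma_E-1)$ and dropping the constant term.

As a check of the explicit result, Eq. (16) gives $d_B\to2g/m$, in agreement with Eq. (63) of [11]. Together with $c_\eta\to6g$ and $d_\eta\to14gm$, the braces in (18) tend to $14g^2$. This is the value required by (8).

The two regimes can be joined in a single expression,
$$
F_{\rm matched}=F\big|_{(13)}+\frac{aK^{\rm NR}}{2m_\eta}\,U\,\big[B(z)-B_\infty(z)\big],\qquad z=\frac{g^2}{a}, \tag{19}
$$
where $K^{\rm NR}$ contains the non-relativistic decay constants. At fixed $z$ it reduces to the double-logarithmic series of [2]. At fixed $g$ the second term is of relative order $\alpha_s\ln\alpha_s$.

## Conclusion

We have summed the non-factorizable logarithms of the soft-overlap form factor for $\alpha_s\ln(M/m)\sim1$, under the assumptions of Section 1.4. The result (13) contains no endpoint-divergent integral and no rapidity regulator. Its entire dependence on $\alpha_s\ln(M/m)$ follows from the standard evolution of the hard coefficient and the distribution amplitudes. Eq. (19) extends the double-logarithmic result to this regime.

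The formula is asymptotic, and the physical ratio $m_b/m_c$ is too small for it to serve as a precision prediction. The first correction in $\alpha_s$, the flavour-singlet diagrams and the range $g\ge1$ remain open.

## Appendix: Twist-three evolution of the light meson

We define $\sigma=\tilde\mu_\eta\phi_\sigma/6$ and $\psi_{1,2}=(\mu_\eta\phi_p\pm\sigma')/2$. Up to three-particle terms, the equations of motion [11] are
$$
u\psi_1=\sigma+\frac{m_1\phi}2,\qquad \bar u\psi_2=\sigma+\frac{m_2\phi}2 .
$$
The function $\psi_2$ belongs to the Dirac structure $\Gamma=\gamma_5\,{\not\bar n}\,{\not n}/4$, where $n$ is the direction of the light ray. It satisfies $\Gamma{\not n}=0$ and ${\not n}\,\Gamma={\not n}\gamma_5$.

We calculate the ultraviolet poles in Feynman gauge for on-shell quarks with momentum fractions $v$ and $\bar v$. There are three contributions.

*Wilson-line diagrams.* When the quark momentum is reduced by a factor $t$, the numerator acting on the quark spinor is
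$$\Gamma(t{\not p}_1+m_1){\not n}\to\Gamma\,[2tv+(1-t)m_1{\not n}].$$
The mass term vanishes, and the weight is $t/(1-t)$ with a plus prescription. On the antiquark side the mass term survives and adds $m_2\phi/(2\bar v)$ to $t\psi_2/(1-t)$.

*Gluon exchange.* Let $w=\min(u/v,\bar u/\bar v)$, which is the value of this diagram at twist two. The term quadratic in the loop momentum involves $\gamma^\mu\gamma^\nu\Gamma\gamma_\nu\gamma_\mu=8\gamma_5$ and gives $2w(\psi_1+\psi_2)$. The linear term combines with the first-order expansion of the light-ray phase and gives $-\partial_u\{w\,[u(\psi_1+\psi_2)-m_1\phi/2]\}$.

*Self-energies.* These give $-\psi_2/2$.

The sum is
$$
\partial_g\psi_2=\Big(W_0-\frac12\Big)\psi_2+\frac{m_2}2\Big[\int_0^u\!dv\,\frac{\phi}{\bar v^2}-\frac\phi{\bar u}\Big]+\int_0^u\!dv\,\frac{\psi_1+\psi_2-m_1\phi/2}{\bar v}+\frac{m_1}2\int_u^1\!dv\,\frac\phi v ,
$$
with
$$
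W_0=\Big[\frac uv\frac{\theta(v-u)}{v-u}+\frac{\bar u}{\bar v}\frac{\theta(u-v)}{u-v}\Big]_+ .
$$

Let $W_1$ be the same kernel without the factor $\bar u/\bar v$. Then $W_0\psi_2=W_1\psi_2-\int_0^udv\,\psi_2/\bar v+\psi_2$. By the equation of motion, the last two terms and the $m_2$ term combine into
$$\frac{\sigma}{\bar u}-\int_0^udv\,\frac{\sigma}{\bar v^2}=\int_0^udv\,\frac{\psi_1-\psi_2}{\bar v}.$$
We obtain
$$
\partial_g\psi_2=\Big(W_1-\frac12\Big)\psi_2+\int_0^u\!dv\,\frac{2\psi_1-m_1\phi/2}{\bar v}+\frac{m_1}2\int_u^1\!dv\,\frac\phi v . \tag{A1}
$$
The equation for $\psi_1$ follows from $1\leftrightarrow2$ and $u\leftrightarrow\bar u$. For non-relativistic initial conditions these equations reproduce Eqs. (36) and (40) of [11].

**Three-particle terms.** We expand $\psi_2$ in $uP_n^{(0,1)}(2u-1)$ and $\psi_1$ in $\bar uP_n^{(1,0)}(2u-1)$. The kernel $W_1$ has the eigenvalues $1-S_n-S_{n+1}$, and
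$$
\int_0^udv\,P_n^{(1,0)}(2v-1)=\frac{u\,P_n^{(0,1)}(2u-1)}{n+1}.
$$
For massless quarks the system therefore has the anomalous dimensions
$$2S_n-\frac12-\frac1{n+1},\qquad 2S_n-\frac12+\frac3{n+1}.$$
These are, in units of $N_c$, the anomalous dimensions with which the two-particle chiral-odd twist-three operators evolve autonomously at large $N_c$ [14]. The three-particle term omitted from (A1) thus vanishes in that limit. Since it does not depend on the masses, (A1) is the complete large-$N_c$ equation.

**Endpoint limit.** For $\bar u=e^{-y}\to0$ the equations reduce to
$$
\partial_g\psi_2\simeq-y\psi_2+\int_0^u dv\,\frac{\psi_2+2\psi_1-m_1\phi/2}{\bar v},\qquad
\partial_g\psi_1\simeq-y\psi_1+\frac{m_2}2Q_1 .
$$
The combination $\partial_y\tilde Q=2\psi_2+4\psi_1$ obeys (10) with $\kappa=0$, as claimed. Moreover $\psi_1=\mathcal O(1/y)$, so that $d_\eta=2\psi_2(1)$.

**Solution.** For equal masses $\psi_1(u)=\psi_2(\bar u)$. We write
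$$\psi_2=2mu\sum_n(n+1)\,b_n\,P_n^{(0,1)}(2u-1),\qquad b_n(0)=P_n^{(0,1)}(0).$$
The homogeneous part of (A1) gives $-\Gamma_nb_n$.

A component $u\bar u\,C_k^{3/2}(2u-1)$ of $\phi$ produces the source $-m_1P_{k+1}(2u-1)/4$. Its coefficient in $\phi$ is
$$\frac{4(2k+3)\,C_k^{3/2}(0)}{(k+1)(k+2)}\,e^{-g\gamma_k},$$
which vanishes for odd $k$. Finally, $\int_0^1du\,P_{k+1}P_n^{(0,1)}=(-1)^{n-k-1}/(n+1)$ for $n>k$, and the integral is zero otherwise. Integrating in $g$ with $m_1=me^{-3g/2}$ gives (17).

As a check, (17) yields $b_1=-e^{-3g/2}/2$, which is the value required by the equations of motion.

## Bibliography

[1] G. Bell, *Higher order QCD corrections in exclusive charmless B decays*, PhD thesis, arXiv:0705.3133.

[2] G. Bell, P. Böer, T. Feldmann, D. Horstmann and V. Shtabovenko, arXiv:2412.14149.

[3] G. Bell, P. Böer, T. Feldmann, D. Horstmann and V. Shtabovenko, arXiv:2605.21314.

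[4] G. Bell, P. Böer, T. Feldmann and D. Horstmann, arXiv:2612.37780.

[5] B.-X. Shi, arXiv:2611.40172.

[6] R. Akhoury, G. Sterman and Y.-P. Yao, Phys. Rev. D 50 (1994) 358.

[7] T. Kurimoto, H.-n. Li and A. I. Sanda, hep-ph/0105003.

[8] A. V. Manohar and I. W. Stewart, hep-ph/0605001.

[9] B. O. Lange and M. Neubert, hep-ph/0311345.

[10] R. J. Hill, T. Becher, S. J. Lee and M. Neubert, hep-ph/0404217.

[11] G. Bell and T. Feldmann, arXiv:0802.2221.

[12] B. O. Lange and M. Neubert, hep-ph/0303082; G. Bell, T. Feldmann, Y.-M. Wang and M. W. Y. Yip, arXiv:1308.6114.

[13] V. M. Braun, A. N. Manashov and N. Offen, arXiv:1507.03445.

[14] I. I. Balitsky, V. M. Braun, Y. Koike and K. Tanaka, hep-ph/9605439; P. Ball, V. M. Braun, Y. Koike and K. Tanaka, hep-ph/9802299.
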